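\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Teich}{\operatorname{Teich}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathbb D}
\def\eproof{\hfill$\Box$\medskip}

\begin{document}
\title{\bf\Large Renormalized volume, convex core volume, and the $L^1$-norm of the Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the difference between the convex core volume and the renormalized volume of a convex cocompact hyperbolic 3-manifold, above and below, in terms of the $L^1$-norm of the Schwarzian derivative of its boundary. The constants are universal and the boundary may be compressible. If both quantities are divided by the area of the boundary, the best possible upper bound is $\frac t2(\log\frac1t-\log\log\frac1t+O(1))$ as the norm $t$ tends to zero. The proof also gives a weak-type form of Anderson's bound on the projective metric. As an application, we extend the lower bound of Bridgeman, Brock and Bromberg for renormalized volume to manifolds with compressible boundary, with an error that vanishes as the compressible curves become long.
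\end{abstract}

\section{Introduction}

A convex cocompact hyperbolic 3-manifold $M$ has two natural finite volumes: the volume $V_C(M)$ of its convex core, and the renormalized volume $V_R(M)$ studied by Krasnov and Schlenker \cite{KS,Sch}. They agree exactly when the Schwarzian derivative $\phi_M$ of the conformal boundary $\partial_cM$ vanishes. Bridgeman, Brock and Bromberg made this quantitative \cite[Theorem 1.2]{BBB}. For $M$ with incompressible boundary they proved
\begin{equation}\label{old}
0\le V_C(M)-V_R(M)\le|\chi(\partial_cM)|\,G_0(\|\phi_M\|_2),
\end{equation}
where $G_0(t)$ is of order $t^{1/5}$ for small $t$. They deduced that the two volumes have the same infimum on the deformation space.

Here we remove the hypothesis on the boundary, replace the $L^2$-norm by the weaker norm $\|\phi_M\|_1=\int|\phi_M|$, and determine the asymptotics of the optimal function. Throughout, $M$ is orientable and non-elementary, with $\partial_cM\ne\emptyset$. Set
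$$A_M=2\pi|\chi(\partial_cM)|,\qquad t_M=\|\phi_M\|_1/A_M .$$
Let $\omega$ be the inverse of $x\mapsto xe^x$ on $[0,\infty)$, so that $\omega(x)=\log x-\log\log x+o(1)$ as $x\to\infty$.

\begin{theorem}\label{main}
There is a universal constant $C$ such that every convex cocompact hyperbolic 3-manifold $M$ with $\phi_M\neq0$ satisfies
$$\tfrac27\|\phi_M\|_1\le V_C(M)-V_R(M)\le\tfrac12\|\phi_M\|_1\big(\omega(1/t_M)+C\big).$$
\end{theorem}

As $t_M\le\|\phi_M\|_2/\sqrt{A_M}$, this strengthens both sides of \eqref{old}. It is natural to ask whether $V_C-V_R$ is simply comparable to $\|\phi_M\|_1$. It is not. In fact the upper bound is optimal up to the value of $C$.

\begin{theorem}\label{sharp}
Let $G(t)$ be the supremum of $(V_C(M)-V_R(M))/A_M$ over all convex cocompact $M$ with $t_M\le t$. Then, as $t\to0$,
$$G(t)=\frac t2\left(\log\frac1t-\log\log\frac1t+O(1)\right).$$
The same holds if the supremum is restricted to manifolds with incompressible boundary.
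\end{theorem}

The starting point of \cite{BBB} is Anderson's inequality $\rho_\Sigma^2\le(1+2\|\phi_\Sigma\|_\infty)\rho_X^2$ between the projective and hyperbolic metrics of a projective structure $\Sigma$ \cite{And}. Our method gives a weak-type estimate which contains it as the limiting case $p\to\infty$. It also shows that the logarithm occurs only at $p=1$.

\begin{theorem}\label{weak}
Let $\Sigma$ be a projective structure on a closed hyperbolic surface $X$, and let $w=\frac12(\rho_\Sigma^2/\rho_X^2-1)$. For $s>0$ and $1<p<\infty$,
$$s\cdot\area_X\{w>s\}\le\int_{\{w>s\}}|\phi_\Sigma|,\qquad\quad \|w\|_p\le\frac p{p-1}\|\phi_\Sigma\|_p .$$
Consequently $V_C(M)-V_R(M)\le\frac p{p-1}A_M^{1-1/p}\|\phi_M\|_p$ for every convex cocompact $M$.
\end{theorem}

The $L^1$-norm is dual to the Teichm\"uller metric, which controls the ratios of lengths of curves. This lets us extend the theorem on the infimum of $V_R$ to compressible boundary, where $V_R$ need not be bounded below \cite{BC}. For a compact 3-manifold $N$, let $CC(N)$ be the space of convex cocompact structures on its interior, and let $\mathcal V_C(N)$ be the infimum of $V_C$ on $CC(N)$.

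\begin{cor}\label{infimum}
There is a universal constant $C$ such that if $M\in CC(N)$ and every compressible geodesic on $\partial_cM$ has length at least $\delta\ge1$, then
$$V_R(M)\ge\mathcal V_C(N)-C|\chi(\partial N)|\,e^{-\sqrt{2\log\delta}}.$$
\end{cor}

By \cite[Section 8]{AST}, $\mathcal V_C(N)$ is at least half the simplicial volume of the double of $N$. If $\partial N$ is incompressible we may let $\delta\to\infty$, and we recover the bound $V_R\ge\mathcal V_C(N)$ of \cite[Theorem 3.10]{BBB}.

We have not found the best constant in the lower bound of Theorem \ref{main}. We show that it lies between $2/7$ and $1/2$. Nor do we claim that the rate in Corollary \ref{infimum} is optimal.

There are several earlier comparisons between the Schwarzian and the bending lamination $\lambda$, whose length $L$ is comparable to $V_C-V_R$. Bridgeman and Bromberg \cite{BB} proved $\|\phi\|_2\le(1+\|\phi\|_\infty)\sqrt L$, and Bridgeman and Tee \cite{BT} bound the bending locally in terms of $\|\phi\|_\infty$. Dumas \cite{D1} obtained $L^1$-estimates for large $\lambda$, with constants depending on the conformal structure. The infinitesimal version of our problem compares the length of a lamination with norms of the differential of its length function. It is studied in \cite{BST,HOPP}, with constants depending on the genus or the systole. We borrow two ideas from this literature. The use of the Osgood-Stowe tensor of the projective metric is due to Dumas \cite{D1}, and the comparison of $W$-volumes of the projective and hyperbolic metrics follows \cite{Sch,BBB,BB}.

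\paragraph{Outline.}
Section 2 concerns projective structures. We write the Schwarzian as a second order expression in $\log(\rho_\Sigma/\rho_X)$ and integrate it along a field of geodesics of the projective metric. The field is built in Section 2.2 by cutting ideal triangles along altitudes, which gives the boundary term a sign. The resulting inequality, Proposition \ref{key}, contains an arbitrary convex function, and different choices give our different upper bounds. Section 2.5 constructs extremal projective structures. In Section 3 we pass to volumes, realize the extremal structures by 3-manifolds, and prove Corollary \ref{infimum}.

\section{Projective structures}

Let $\Sigma$ be a projective structure on a closed, possibly disconnected, hyperbolic surface $X$ of area $A$. Write $g_X=\rho_X^2$ for the hyperbolic metric and $da_X$ for its area form. The Schwarzian of the developing map $f\colon\D\to\widehat{\mathbb C}$ descends to a quadratic differential $\phi=\phi_\Sigma$, and $\|\phi\|_p$ is the norm of $|\phi|/\rho_X^2$ in $L^p(da_X)$. We let $L$ be the length of the bending lamination and put $t_\Sigma=\|\phi\|_1/A$. All constants $C$, and those implied by $O(\cdot)$, are universal.

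\subsection{The projective metric}

The following facts can be found in \cite{KP}, \cite[Section 4]{D2} and \cite[Section 2]{BBB}. A disk $D\subset\D$ is \emph{round} if $f$ maps it bijectively to a round disk. The \emph{projective metric} is $\rho_\Sigma(z)=\min\rho_D(z)$, where $D$ runs over the round disks containing $z$ and $\rho_D$ is the hyperbolic metric of $D$. It is $C^{1,1}$, has area $A+L$, and varies continuously with $\Sigma$ in the topology of locally uniform convergence on $\D$. Write $g=\rho_\Sigma^2$, let $da$ be its area form, and put
$$u=\log(\rho_\Sigma/\rho_X)\ge0,\qquad w=\tfrac12(e^{2u}-1)\ge u+u^2.$$
Thus $L=2\int w\,da_X$. We also define
$$\mathcal D=\int|du|_g^2\,da,\qquad E=\int(w-u)\,da_X+\tfrac12\mathcal D\ge0 .$$
The Dirichlet integral $\mathcal D$ is conformally invariant, and $E$ is lower semicontinuous in $\Sigma$.

Call $\Sigma$ \emph{rational} if on each component its bending lamination is a non-empty weighted multicurve. Rational structures are dense. For them, $(X,g)$ is the union of a compact hyperbolic surface $Y$ with geodesic boundary, of area $A$, and a collection $Z$ of flat cylinders, of total area $L$. On $Y$ the metric is locally $\rho_D$ for a single round disk $D$. On $Z$ it is $|dz|/|z|$ in suitable projective charts, in which the closed geodesics are rays from the origin.

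The next lemma restates classical bounds of Pick and Nehari for bounded univalent functions.

\begin{lemma}\label{pick}
Let $D$ be a round disk and $u_D=\log(\rho_D/\rho_X)$. Then
$$|du_D|_{\rho_D}\le2(1-e^{-u_D}),\qquad|\phi|/\rho_D^2\le\tfrac32(1-e^{-2u_D}).$$
\end{lemma}

{\bf Proof:} Move the point in question to $0$, and let $\psi(z)=c(z+c_2z^2+\cdots)$, $c>0$, be a Riemann map $\D\to D$. Then $c=e^{-u_D(0)}$ and, as $f\circ\psi$ is M\"obius, the two quantities are $|c_2|$ and $|S\psi(0)|/4$. For $|\zeta|=1$ the function $\psi/(1-\zeta\psi)^2$ is univalent. The Bieberbach and Kraus-Nehari bounds give $|c_2+2\zeta c|\le2$ and $|S\psi(0)-6\zeta^2c^2|\le6$. Now choose $\zeta$ to maximize each left-hand side. \eproof

For a conformal metric $h=e^{2\sigma}|dz|^2$, written in a projective chart, put
$$P(h)=-\nabla^2\sigma+d\sigma\otimes d\sigma-\tfrac12|d\sigma|^2|dz|^2,$$
with Euclidean Hessian and norm. This tensor is independent of the chart, and its traceless part is, up to sign, the tensor of Osgood and Stowe \cite{OS}. It satisfies
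\begin{equation}\label{change}
P(e^{2v}h)=P(h)-\nabla_h^2v+dv\otimes dv-\tfrac12|dv|_h^2\,h .
\end{equation}
With $B=\Re\phi$, direct calculation gives
\begin{equation}\label{values}
P(g_X)=B-\tfrac12g_X,\qquad P(\rho_D^2)=-\tfrac12\rho_D^2 .
\end{equation}
Suppose that $\Sigma$ is rational. Taking $\sigma=-\log|z|$ shows that $P(g)=-\frac12g+n\otimes n$ on $Z$, where $n$ is the unit conormal to the closed geodesics. Now apply \eqref{change} with $h=g$ and $v=-u$. Away from $\partial Y$, and with all operators taken in the metric $g$, we get
\begin{equation}\label{tensor}
B=\nabla^2u+du\otimes du-\tfrac12|du|^2g-\tfrac12(1-e^{-2u})g+1_Z\,n\otimes n .
\end{equation}
The trace of this equation is $\Delta u=1_Y-e^{-2u}$. Since $u$ is $C^{1,1}$, it follows that for any $C^1$ function $F$
\begin{equation}\label{trace}
\int F(u)\,da_X-\int_YF(u)\,da=\int F'(u)|du|^2da .
\end{equation}
In particular $U_X=\int u\,da_X$ and $U_Y=\int_Yu\,da$ satisfy
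\begin{equation}\label{UU}
U_X-U_Y=\mathcal D,\qquad L=U_X+U_Y+2E .
\end{equation}

\subsection{Ideal triangles}

Let $\tau$ be an ideal hyperbolic triangle. Choose an altitude, that is, the perpendicular from one vertex to the opposite side. It cuts $\tau$ into two halves, each having one of the two remaining vertices. On each half, let $T$ be the unit vector field pointing at that vertex.

\begin{lemma}\label{triangle}
There is a finite positive measure $\nu$ on the altitude with the following properties. Let $h$ be a $C^2$ function on $\tau$ with $h$, $dh$ and $\nabla^2h$ bounded. Then
\begin{equation}\label{tri1}
\int_\tau\big(h-\nabla^2h(T,T)\big)\,da=\int h\,d\nu .
\end{equation}
If moreover $|dh|\le2h$, and the operator norm of $\nabla^2h$ is at most $6h$, then
\begin{equation}\label{tri2}
\int_\tau|Th|\,da\ge\int_\tau h\,da-C\int h\,d\nu .
\end{equation}
\end{lemma}

{\bf Proof:} In the upper half-plane, each half of $\tau$ is isometric to $\{0\le x\le1,\ |z|\ge1\}$ with $T=y\partial_y$. The altitude is $(\sin\theta,\cos\theta)$, $0\le\theta<\pi/2$. Since
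$$y^{-2}(h-TTh)=-\partial_y\big((h+Th)/y\big),$$
the integral over this half is $\int_0^{\pi/2}(h+Th)\,d\theta$. Along the altitude $T=\cos\theta\,\mathbf n-\sin\theta\cos\theta\,\partial_\theta$, where $\mathbf n$ is the inward unit normal. The normal terms from the two halves cancel, leaving
$$2\int_0^{\pi/2}(h-\sin\theta\cos\theta\,\partial_\theta h)\,d\theta=4\int_0^{\pi/2}h\cos^2\theta\,d\theta .$$
This proves \eqref{tri1} with $d\nu=4\cos^2\theta\,d\theta$.

For \eqref{tri2}, let $h_0$ be the value of $h$ at the foot of the altitude. At distance $d$ from the foot we have $e^{-2d}h_0\le h\le e^{2d}h_0$. Hence $h_0=O(\int h\,d\nu)$, and the integral of $h$ over a fixed compact part of $\tau$ is $O(h_0)$. It remains to treat the three spikes.

Place the vertices at $\pm1,\infty$ and consider the spike $Q=\{|x|\le1,\ y\ge2\}$. There $h=O(y^2h_0)$, and integration by parts gives
\begin{equation}\label{spike}
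\int_Qyh_y\,da=\int_Qh\,da+O(h_0).
\end{equation}
In two of the spikes $T=y\partial_y$, and \eqref{spike} is all we need. In the third the altitude is $x=0$. With $\xi=x-\operatorname{sign}x$ we then have
$$-T=\frac{2\xi y^2}{y^2+\xi^2}\,\partial_x+\frac{y^2-\xi^2}{y^2+\xi^2}\,y\partial_y,$$
so that $-Th=yh_y+2\xi h_x+O(y^{-2}h)$. The error is $O(h_0)$. Also $y^2h_{xx}=\nabla^2h(y\partial_x,y\partial_x)+yh_y=O(h)$, so $h_{xx}=O(h_0)$. As $\xi$ is odd,
$$\int_{-1}^1\xi h_x\,dx=\int_{-1}^1\xi\,\big(h_x(x,y)-h_x(0,y)\big)\,dx=O(h_0).$$
Since $Q$ has finite area, \eqref{spike} gives $-\int_QTh\,da=\int_Qh\,da+O(h_0)$. Adding the three spikes and the compact part proves \eqref{tri2}. \eproof

\subsection{An integral inequality}

Let $\Sigma$ be rational. Up to a null set, $Y$ is a finite union of ideal triangles spiralling towards $\partial Y$. Choosing an altitude in each defines $T$ almost everywhere on $Y$, and we let $\nu$ be the sum of the measures from Lemma \ref{triangle}. On $Z$ we let $T$ be a unit field tangent to the closed geodesics. The restriction of $u$ to $Y$ is smooth up to the boundary, so its derivatives are bounded on each triangle.

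\begin{prop}\label{key}
Let $\Sigma$ be rational. Let $F\colon[0,\infty)\to[0,\infty)$ be convex, $C^1$ and piecewise $C^2$, with $F(0)=0$. Evaluating $F$ and its derivatives at $u$, we have
$$\int(F'w-F)\,da_X+\frac12\int F'|du|^2da+\int_YF''(Tu)^2da+\int F\,d\nu\le\int F'|\phi| .$$
Here $F''$ is taken to be $0$ at the break points.
\end{prop}

{\bf Proof:} By approximation and Fatou's lemma we may assume that $F$ is smooth. Evaluate \eqref{tensor} on $(T,T)$ and multiply by $-F'(u)$:
$$-F'B(T,T)=F'we^{-2u}-\nabla^2(F\circ u)(T,T)+F''(Tu)^2+F'\big(\tfrac12|du|^2-(Tu)^2\big).$$
The Hessian term integrates to zero along each closed geodesic of $Z$. Therefore, by \eqref{tri1} and \eqref{trace},
$$-\int\nabla^2(F\circ u)(T,T)\,da=\int F\,d\nu-\int_YF\,da=\int F\,d\nu-\int F\,da_X+\int F'|du|^2da .$$
The result follows from $(Tu)^2\le|du|^2$ and $|B(T,T)|\,da\le|\phi|$. \eproof

The choice $F(u)=u$ gives
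\begin{equation}\label{energy}
E+\int u\,d\nu\le\|\phi\|_1 .
\end{equation}
By density and semicontinuity, $E\le\|\phi\|_1$ for every projective structure.

\medskip
{\bf Proof of Theorem \ref{weak}:} The inequality $\int(F'w-F)\,da_X\le\int F'|\phi|$ extends by continuity to all $\Sigma$. Write $s=\frac12(e^{2u_0}-1)$ and let $F'$ increase to the indicator function of $(u_0,\infty)$. On $\{w>s\}$ the function $F'w-F$ tends to $w-(u-u_0)\ge s$, and elsewhere it vanishes. This is the first inequality. As in Doob's maximal inequality, we multiply by $ps^{p-2}$ and integrate in $s$ to obtain
$$\|w\|_p^p\le\frac p{p-1}\int w^{p-1}|\phi|\le\frac p{p-1}\|w\|_p^{p-1}\|\phi\|_p .$$
The last statement follows from H\"older's inequality and the bound $V_C-V_R\le L/2=\|w\|_1$ of \cite[Theorem 3.7]{BBB}. \eproof

\subsection{$L^1$-bounds for the bending lamination}

\begin{theorem}\label{bend}
Every projective structure with $\phi\ne0$ satisfies
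$$E+\tfrac47\|\phi\|_1\le L\le\|\phi\|_1\big(\omega(1/t_\Sigma)+C\big).$$
\end{theorem}

{\bf Proof:} Both inequalities pass to limits, so we may assume that $\Sigma$ is rational.

We begin with the upper bound. Put $t=t_\Sigma$, $\Lambda=\omega(4/t)$ and $u_1=te^\Lambda=4/\Lambda$. Define $F$ by $F(0)=0$ and
$$F'(u)=\min\{\Lambda,\log^+(u/t)\}.$$
We claim that, pointwise almost everywhere,
\begin{multline}\label{pointwise}
u\,da_X+1_Y(2|Tu|-u)\,da\\
\le\big(F'w-F+t+6(w-u)\big)\,da_X+1_Y\big(F''(Tu)^2+3t\big)\,da .
\end{multline}
On $Y$, Lemma \ref{pick} gives $2|Tu|-u\le3(1-e^{-u})\le3u$. There are three cases.
\begin{itemize}
\item If $u\le t$, the left side is at most $t\,da_X+3t\,1_Y\,da$.
\item If $t<u<u_1$, then $F'w-F\ge F'u-F=u-t$, and $F''(Tu)^2=(Tu)^2/u\ge2|Tu|-u$.
\item If $u\ge u_1$, then $F'w-F\ge\Lambda(w-u)\ge\Lambda u^2\ge4u$, while
$$3(1-e^{-u})\,da=3(e^{2u}-e^u)\,da_X\le\big(3u+6(w-u)\big)\,da_X .$$
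\end{itemize}
This proves \eqref{pointwise}. We integrate it, using Proposition \ref{key}, \eqref{energy} and $tA=\|\phi\|_1$:
$$U_X-U_Y+2\int_Y|Tu|\,da\le(\Lambda+10)\|\phi\|_1 .$$
By Lemma \ref{pick} and \eqref{tensor}, on $Y$ we have $|du|\le2u$, and $\nabla^2u$ has operator norm at most $3u+2u+u$. So \eqref{tri2} applies to $u$ on each triangle. Together with \eqref{energy} it gives $\int_Y|Tu|\,da\ge U_Y-C\|\phi\|_1$. Hence $U_X+U_Y\le(\Lambda+C)\|\phi\|_1$, after enlarging $C$. The upper bound now follows from \eqref{UU}, \eqref{energy} and $\Lambda\le\omega(1/t)+\log4$.

For the lower bound put $\beta=|\phi|/\rho_\Sigma^2$. By Lemma \ref{pick}, $\beta\le\frac32(1-e^{-2u})$ everywhere. As $(X,g_X)$ and $(Y,g)$ have the same area,
$$m:=\int_Ze^{-2u}da=\int_Y(1-e^{-2u})\,da\le2U_Y .$$
The tensor $B$ is traceless and, since $\phi$ is holomorphic, divergence free. Thus $\int\langle B,\nabla^2u\rangle\,da=0$, and pairing \eqref{tensor} with $B$ gives
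$$2\int\beta^2da=\int B(\nabla u,\nabla u)\,da-\int_ZB(T,T)\,da .$$
The first term is at most $\frac32\mathcal D$. Integrating \eqref{tensor} along the closed geodesics of $Z$ shows that $-\int_ZB(T,T)\,da\le\frac12(L-m)+\frac12\mathcal D$. So $\int\beta^2da\le\frac14(L-m)+\mathcal D$. Using $\beta\le\frac14+\beta^2$ on $Z$ and $\int_Y\beta\,da\le\frac32m$, we find
$$\|\phi\|_1\le\tfrac12L+\tfrac54m+\mathcal D\le\tfrac12L+U_X+\tfrac32U_Y .$$
Since $L\ge2U_X\ge2U_Y$, this is at most $\frac78(L+U_X+U_Y)=\frac74(L-E)$. \eproof

\subsection{Extremal projective structures}

\begin{prop}\label{example}
For all sufficiently small $t>0$ there is a projective structure $\Sigma$ of genus two, which is a boundary component of a quasifuchsian manifold, such that
$$t_\Sigma\le t,\qquad L/A\ge t\big(\omega(1/t)-C\big).$$
\end{prop}

{\bf Proof:} Put $R=\omega(1/t)$, $\ell=e^{-R}$ and $\epsilon=4/R$, so that $\pi\epsilon\ell=4\pi t=At$. Let $X$ have a simple closed geodesic $\alpha$ of length $\ell$. Lift $\alpha$ to the imaginary axis in the upper half-plane, and let $r$ be the signed distance to this axis. The differential $q=dz^2/z^2$ has pointwise norm $\sech^2r$, and $q(\partial_r,\partial_r)=-\sech^2r$. Its $L^1$-norm on the annular cover associated to $\alpha$ is $\pi\ell$. Let $\Theta$ be its Poincar\'e series, which has one term for each lift of $\alpha$. Define $\Sigma$ by $\phi=\epsilon\Theta$. Then $t_\Sigma\le t$.

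The lifts of $\alpha$ are at distance at least $1$ from one another, so $O(e^d)$ of them meet any disk of radius $d$. Hence $\|\Theta\|_\infty=O(1)$. For small $t$ we therefore have $\|\phi\|_\infty<\frac12$, and $\Sigma$ is a boundary component of a quasifuchsian manifold by the Ahlfors-Weill theorem \cite{AW}.

By the collar lemma the annulus $\{|r|\le R+1\}$ embeds in $X$. On unfolding, the integral of $|\Theta-q|$ over it is at most the integral of $|q|$ over the rest of the annular cover, which is $O(\ell^2)$. A unit disk centered in $\{|r|\le R\}$ maps into this annulus with multiplicity $O(1/\ell)$. So the mean value inequality gives
\begin{equation}\label{collar}
B(\partial_r,\partial_r)=-\epsilon\sech^2r+O(\epsilon\ell)\qquad\text{for }|r|\le R .
\end{equation}

Let $v(r)=\frac12\int_{\mathbb R}e^{-|r-s|}\sech^2s\,ds$. Then $v-v''=\sech^2r$ and $|v'|\le v$. Since $\int_{\mathbb R}e^s\sech^2s\,ds=\pi$, we also have
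$$\tfrac\pi2e^{-|r|}-2e^{-2|r|}\le v(r)\le\tfrac\pi2e^{-|r|}.$$
We claim that there is a universal $K\ge2$ such that, once $K\epsilon\le1$,
$$u\ge b:=(1-K\epsilon)\,\epsilon v-K\epsilon\ell\qquad\text{on }\{|r|\le R\}.$$
This holds on the boundary, where $b\le0$. Suppose that $u-b$ has a negative minimum at an interior point $z$, and let $D$ be a round disk realizing $\rho_\Sigma(z)$. Since $u_D\ge u$ with equality at $z$, the function $u_D-b$ also has a local minimum there. At $z$ we thus have $0\le u_D<b\le\epsilon v$, $du_D=db$, and $\nabla^2u_D\ge\nabla^2b$ in the metric $g_X$. Equations \eqref{change} and \eqref{values}, applied to $\rho_D^2=e^{2u_D}g_X$, give
$$b''\le B(\partial_r,\partial_r)+\tfrac12(e^{2u_D}-1)+\tfrac12(b')^2\le B(\partial_r,\partial_r)+b+O(\epsilon^2\sech^2r).$$
By \eqref{collar} and the definition of $b$, this says that
$$K(\epsilon^2\sech^2r+\epsilon\ell)\le C(\epsilon^2\sech^2r+\epsilon\ell),$$
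with $C$ independent of $K$. Taking $K>C$ proves the claim.

The annulus $\{|r|\le R\}$ has area at most $1$, and $\epsilon R=4$. Therefore
$$L\ge2U_X\ge2(1-K\epsilon)\epsilon\ell\int_{-R}^Rv\cosh r\,dr-2K\epsilon\ell\ge\pi\epsilon\ell\,(R-C),$$
because the integral is at least $\frac\pi2R-2$. \eproof

\section{Renormalized Volume}

We now apply the results of Section 2 to the projective boundary $\Sigma$ of a convex cocompact manifold $M$.

\subsection{The difference of the two volumes}

We use the following properties of the $W$-volume; see \cite[Section 3]{BBB}. A compact convex submanifold of $M$ determines a conformal metric $\rho$ on $\partial_cM$, whose Epstein surface is its boundary. The $W$-volume $W(\rho)$ is continuous in the Hausdorff topology on such submanifolds, and $W(e^s\rho)=W(\rho)-s\pi\chi(\partial_cM)$. By definition $V_R(M)=W(\rho_X)$. The convex core corresponds to $\rho_\Sigma$, and $W(\rho_\Sigma)=V_C(M)-\frac14L$. Finally, for smooth $v$ we have the Polyakov formula \cite[Theorem 2.8]{BB}
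\begin{equation}\label{polyakov}
W(e^v\rho_X)-W(\rho_X)=\frac14\int\big(2v-|dv|_{g_X}^2\big)\,da_X .
\end{equation}

\begin{prop}\label{difference}
$V_C(M)-V_R(M)=\frac12(L-E)$.
\end{prop}

{\bf Proof:} As $u$ is $C^{1,1}$, there are smooth functions $v_j$, bounded in $C^2$, which converge to $u$ in $C^1$. For a large $s$ depending only on $M$ and the $C^2$ bound, the Epstein surfaces of $e^{s+v_j}\rho_X$ bound convex submanifolds. An Epstein surface depends continuously on the 1-jet of the metric, so these submanifolds converge to the $s$-neighborhood of the convex core. Hence \eqref{polyakov} holds for $v=u$. By \eqref{UU},
$$V_C(M)-V_R(M)=\tfrac14(L+2U_X-\mathcal D)=\tfrac12(L-E).$$
\eproof

{\bf Proof of Theorem \ref{main}:} Combine Proposition \ref{difference} with Theorem \ref{bend} and $E\ge0$. \eproof

The constant $2/7$ cannot be replaced by one larger than $1/2$. Indeed, by \eqref{UU} and Jensen's inequality,
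$$L-E\le E+2U_X\le\|\phi\|_1+A\log(1+L/A).$$
The first inequality holds for every $\Sigma$, since $L=2E+2U_X-\mathcal D$. With Theorem \ref{bend}, this gives $V_C-V_R\le(\frac12+o(1))\|\phi_M\|_1$ as $t_M\to\infty$. There are Schottky manifolds of fixed genus with $V_C-V_R\to\infty$ \cite{BC}, and for these $t_M\to\infty$ by Theorem \ref{main}.

\subsection{The optimal bound}

Proposition \ref{example} controls only one end of a quasifuchsian manifold. We close the other end by Brooks's circle packing construction.

\begin{lemma}\label{realize}
Let $\Sigma$ be one component of the projective boundary of a quasifuchsian manifold. There are convex cocompact manifolds with incompressible boundary for which the ratios $\|\phi\|_1/A$ and $L/A$, taken over the whole boundary, are arbitrarily close to those of $\Sigma$.
\end{lemma}

{\bf Proof:} The two ratios are continuous in the projective structure, and are unchanged by finite covers and by reversal of orientation. Write $\Sigma=\Omega_+/\Gamma$, and let $\Omega_-$ be the other component of the domain of discontinuity. By Brooks's theorem \cite{Br}, after an arbitrarily small quasiconformal deformation of $\Gamma$, the surface $\Omega_-/\Gamma$ has a finite packing by round disks with triangular interstices.

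Lift the packing to $\Omega_-$, and for each interstice add the circle through its three vertices. Any two of the resulting circles are disjoint, tangent or orthogonal. The open disks they bound lie in $\Omega_-$ and cover it except for the points of tangency. Let $\mathcal P\subset\mathbb H^3$ be the complement of the corresponding open half-spaces. By the Poincar\'e polyhedron theorem, $\Gamma$ and the reflections in these circles generate a discrete group with quotient $\mathcal P/\Gamma$. This group is geometrically finite, its cusps come from the points of tangency and have rank two, and its conformal boundary is $\Omega_+/\Gamma$. Choose a torsion-free, orientation-preserving subgroup $\Gamma_0$ of finite index. Each component of its projective boundary is a finite cover of $\Omega_+/\Gamma$ or of its mirror image.

We now use the Dehn filling theorem for geometrically finite manifolds without rank one cusps, due to Bonahon-Otal and Comar; see \cite[Theorem 10.1]{ACM}. It gives convex cocompact manifolds $M_j$, obtained by filling all cusps of $\mathbb H^3/\Gamma_0$, whose holonomies converge on $\Gamma_0$ to the inclusion. Being quasifuchsian is an open condition on representations of a closed surface group. So for large $j$ the holonomy of each boundary component of $M_j$ is faithful and quasifuchsian. Thus $M_j$ has incompressible boundary, and its projective boundary converges to that of $\Gamma_0$. \eproof

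{\bf Proof of Theorem \ref{sharp}:} The function $t\,\omega(1/t)=e^{-\omega(1/t)}$ is increasing, so Theorem \ref{main} gives $G(t)\le\frac t2(\omega(1/t)+C)$.

Conversely, Proposition \ref{difference} and the bound $E\le\|\phi\|_1$ show that
$$V_C-V_R\ge\tfrac12(L-\|\phi\|_1).$$
Apply Lemma \ref{realize} to the structure given by Proposition \ref{example} for a parameter $t'<t$. This yields $G(t)\ge\frac{t'}2(\omega(1/t')-C-1)$, using only manifolds with incompressible boundary. Now let $t'\to t$. \eproof

\subsection{The lower bound for $V_R$}

The Ahlfors-Bers map $\Teich(\partial N)\to CC(N)$ makes $V_R$ a smooth function on Teichm\"uller space, with differential $\mu\mapsto\Re\int\mu\phi_M$; see \cite{KS} and \cite[Theorem 3.8]{BBB}. The norm of this differential in the Teichm\"uller metric $d_T$ is $\|\phi_M\|_1$.

\medskip
{\bf Proof of Corollary \ref{infimum}:} Let $X_0=\partial_cM$ and consider the function
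$$y=(\mathcal V_C(N)-V_R)/A_M$$
on $\Teich(\partial N)$. We may assume that $y(X_0)>0$. Put $t=\|dy\|$. Wherever $y>0$ we have $V_R<V_C$, so $t>0$, and Theorem \ref{main} gives
\begin{equation}\label{slope}
y\le\tfrac t2\big(\omega(1/t)+C\big).
\end{equation}

Let $\mathcal B$ be the closed Teichm\"uller ball of radius $\frac12\log\delta$ about $X_0$. A $K$-quasiconformal map changes geodesic lengths by a factor of at most $K$. So on $\mathcal B$ all compressible geodesics have length at least $1$. By the Kra-Maskit bound \cite[Corollary 2.12]{BBB}, it follows that $t\le\|\phi\|_\infty\le\frac32\coth^2\frac14$ there. Thus $\omega(1/t)$ is bounded away from zero on $\mathcal B\cap\{y>0\}$, and \eqref{slope} gives $y\le C_1e^{-\omega(1/t)}$ with $C_1$ universal. With $C_2=C_1e^C$ we obtain
$$\log(C_2/y)\ge\omega(1/t)+C\ge2y/t .$$
Hence $h=\log^2(C_2/y)$ satisfies $\|dh\|\ge4$ on $\mathcal B\cap\{y>0\}$.

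Fix $0<c<4$. Since $\mathcal B$ is compact and $h\to\infty$ as $y\to0$, the function $h+c\,d_T(X_0,\cdot)$ attains its minimum on $\mathcal B\cap\{y>0\}$. At an interior minimum we would have $\|dh\|\le c$, so the minimum is on $\partial\mathcal B$. Therefore $h(X_0)\ge\frac c2\log\delta$. Letting $c\to4$ gives $y(X_0)\le C_2e^{-\sqrt{2\log\delta}}$. \eproof

\end{document}
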